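\documentclass{amsart}
\usepackage{amssymb,amsmath,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\Bcal}{\mathcal B}
\newcommand{\Bmer}{\mathcal B_{\mathrm{mer}}}
\newcommand{\Lcal}{\mathcal L}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\dd}{\,\mathrm d}

\begin{document}

\title[Julia limiting directions by path lifting]{An elementary solution of the inverse problem for Julia limiting directions in the class $\Bcal$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Wang and Yao proved that any nonempty compact set of directions is the set of Julia limiting directions of a function in the Eremenko--Lyubich class $\Bcal$. We give a short proof that uses no approximation theorem and no conformal mapping. The function is an explicit series satisfying $|f'|\geq|f|/2$ wherever $|f|\geq4$. By path lifting, this inequality both bounds the singular values and locates the Julia set. The same method gives their finite order theorem without quasiconformal maps. A brief proof of their meromorphic theorem is included.
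\end{abstract}
\maketitle

\section{Introduction and main results}

For a transcendental meromorphic function $f$ on $\C$, the Fatou set $\F(f)$ is the largest open set on which the iterates of $f$ are defined and normal, and the Julia set is $\J(f)=\C\setminus\F(f)$. From iteration theory we need only two basic facts: $\J(f)$ is unbounded, and $f^{-1}(\J(f))\subset\J(f)$; see \cite{Bergweiler}.

We write $\T=\R/2\pi\mathbb Z$, and $D(z,r)$ for the open disk with centre $z$ and radius $r$. The order $\rho(f)$ and lower order $\lambda(f)$ are the upper and lower limits of $\log T(r,f)/\log r$ as $r\to\infty$, where $T(r,f)$ is the Nevanlinna characteristic. For entire $f$ the logarithm of the maximum modulus $M(r,f)$ may be used in place of $T(r,f)$; see \cite{Hayman}.

Following Qiao \cite{Qiao}, we call $\theta\in\T$ a \emph{Julia limiting direction} of $f$ if $\arg z_k\to\theta$ for some points $z_k\in\J(f)$ tending to infinity. These directions form a nonempty compact set $\Lcal(f)$. Wang and Yao \cite{WangYao} showed that entire functions realize all nonempty compact sets in this way. Huang, Wang and Yao \cite{HWY} then did so within the class $\Bcal$ of Eremenko and Lyubich \cite{EL}, which consists of the transcendental entire functions whose critical and finite asymptotic values form a bounded set. Our purpose is to simplify the proof of their main theorem.

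\begin{theorem}[{\cite[Theorem 1.2]{HWY}}]\label{thm:compact}
Each nonempty compact set $E\subset\T$ equals $\Lcal(f)$ for some $f\in\Bcal$.
\end{theorem}

The proof in \cite{HWY} applies Rempe's approximation theorem \cite[Theorem 1.7]{Rempe} to Riemann maps of disjoint half strips and adds the resulting functions with weights. It then uses the stability of logarithmic tracts \cite[Proposition 2.2]{Rempe} to bound the singular values, and properties of the fast escaping set to find Julia points.

We keep the disjoint half strips and the weighted sum, and dispense with the other tools. Our summands are copies of one classical Cauchy integral, due to P\'olya and Szeg\H o \cite[Part III, Problems 158--160]{PS}; the series in \cite{WangYao} is built from a variant of it. Cauchy's estimate shows that the sum satisfies
\[
 |f'(z)|\geq\tfrac12|f(z)|\qquad\text{whenever }|f(z)|\geq4.
\]
Lifting segments then gives $f\in\Bcal$, and lifting circular arcs gives the required Julia points.

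The same argument handles finite orders. Here the proof in \cite{HWY} rests on Bishop's quasiconformal models, the Teichm\"uller--Wittich--Belinskii theorem and Warschawski's asymptotics for strip maps. An explicit change of variable replaces all three, and gives a slightly sharper growth estimate.

\begin{theorem}[{cf.\ \cite[Theorem 1.3]{HWY}}]\label{thm:arcs}
Suppose that $E\subset\T$ is the union of $m\geq1$ disjoint closed arcs $I_j$ with lengths $b_j\in(0,2\pi]$, and that $\max_j\pi/b_j\leq\rho<\infty$. Then some $f\in\Bcal$ satisfies $\Lcal(f)=E$ and $\log M(r,f)\asymp r^\rho$ as $r\to\infty$. In particular, $\lambda(f)=\rho(f)=\rho$.
\end{theorem}

Here $\asymp$ means that the ratio of the two sides lies between positive constants.

For completeness we also treat the class $\Bmer$ of transcendental meromorphic functions whose finite critical and asymptotic values form a bounded set. The proof in \cite{HWY}, based on a series from \cite{WangYao}, is already elementary. We only choose the parameters so that the order can be read off directly.

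\begin{theorem}[{cf.\ \cite[Theorem 1.4]{HWY}}]\label{thm:mero}
For each nonempty compact set $E\subset\T$ and each $\rho\in[0,\infty]$, some $f\in\Bmer$ satisfies $\Lcal(f)=E$ and $\lambda(f)=\rho(f)=\rho$.
\end{theorem}

The sections are arranged in the following way.
\begin{itemize}
\item Section~\ref{sec:lift} contains the lifting lemma, and Section~\ref{sec:model} constructs the P\'olya--Szeg\H o function.
\item Section~\ref{sec:compact} completes the proof of Theorem~\ref{thm:compact}.
\item Sections~\ref{sec:finite} and~\ref{sec:mero} prove Theorems~\ref{thm:arcs} and~\ref{thm:mero}. They are not needed for Theorem~\ref{thm:compact}.
\end{itemize}

\section{A lemma on singular values and radial distributions}\label{sec:lift}

Both conclusions of the next lemma are known. Part (i) is contained in a theorem of Sixsmith \cite[Theorem 1.1]{Sixsmith}, proved through the classification of singularities of $f^{-1}$. Part (ii) then follows from \cite[Proposition 2.4]{HWY}, which was suggested by Bergweiler and is proved with the hyperbolic metric. We obtain both directly, by the path lifting argument familiar from Hadamard's global inversion theorem.

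\begin{lemma}\label{lem:lift}
Let $f$ be a nonconstant entire function such that
\begin{equation}\label{eq:expand}
 \eta(r):=\inf_{|f(z)|\geq r}\left|\frac{zf'(z)}{f(z)}\right|\longrightarrow\infty
 \qquad(r\to\infty).
\end{equation}
Then
\begin{enumerate}
\item[(i)] $f\in\Bcal$;
\item[(ii)] $\theta\in\Lcal(f)$ whenever $f$ is unbounded on the ray $\arg z=\theta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a polynomial, $zf'/f$ has a finite limit at infinity, so $f$ is transcendental. Take any $r>0$ with $\eta(r)>0$. Then $zf'(z)\neq0$ wherever $|f(z)|\geq r$.

Let $\gamma:[0,1]\to\{|w|\geq r\}$ be a smooth path, and let $f(z_0)=\gamma(0)$. We claim that there is a path $\sigma:[0,1]\to\C$ with $\sigma(0)=z_0$ and $f\circ\sigma=\gamma$. Such a lift exists for small $t$, and as long as it exists,
\begin{equation}\label{eq:lift}
 \left|\frac{\sigma'(t)}{\sigma(t)}\right|
 \leq\frac1{\eta(r)}\left|\frac{\gamma'(t)}{\gamma(t)}\right|.
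\end{equation}
So if $\sigma$ is defined on $[0,t_0)$, then $\log\sigma$ is Lipschitz, and $\sigma$ has a finite limit at $t_0$. At this limit point $|f|\geq r$, hence $f'\neq0$, and the lift continues. This proves the claim.

(i) Let $\Delta$ be a disk in $\{|w|>r\}$. By the claim, a local branch of $f^{-1}$ at any point of $\Delta$ continues along all segments in $\Delta$ from that point, and therefore extends to $\Delta$. Thus $f$ maps each component of $f^{-1}(\Delta)$ homeomorphically onto $\Delta$, and $\Delta$ contains no critical or asymptotic value.

(ii) Choose $w_k\in\J(f)$ with $w_k\to\infty$. For large $k$, the intermediate value theorem gives a point $z_k$ on the ray with $|f(z_k)|=|w_k|$. Necessarily $z_k\to\infty$. Join $f(z_k)$ to $w_k$ by an arc of the circle $|w|=|w_k|$ of angle at most $\pi$, and lift this arc starting at $z_k$. The lift ends at a point $\xi_k\in f^{-1}(w_k)\subset\J(f)$. By \eqref{eq:lift} with $r=|w_k|$,
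\[
 |\log(\xi_k/z_k)|\leq\pi/\eta(|w_k|)\longrightarrow0.
\]
Hence $\xi_k\to\infty$ and $\arg\xi_k\to\theta$.
\end{proof}

\section{The P\'olya--Szeg\H o model}\label{sec:model}

Write $\zeta=x+iy$, and put
\[
 g(\zeta)=\exp(e^\zeta),\qquad
 \Sigma(s)=\{\zeta:x>-s,\ |y|<\pi/2+s\}\quad(s\geq0).
\]
Note that $D(\zeta,t)\subset\Sigma(s+t)$ for $\zeta\in\overline{\Sigma(s)}$. Since $\log|g(\zeta)|=e^x\cos y$, we also have
\begin{equation}\label{eq:core}
 \zeta\in\Sigma(2),\ \ |g(\zeta)|\geq3
 \quad\Longrightarrow\quad\zeta\in\Sigma(0).
\end{equation}
The following lemma is classical \cite{PS}. We include its short proof.

\begin{lemma}\label{lem:PS}
There are an entire function $G$ and a constant $c\in(0,1]$ such that
\[
 |G-cg|\leq1\ \text{ on }\Sigma(2),\qquad |G|\leq1\ \text{ on }\C\setminus\Sigma(2).
\]
\end{lemma}

\begin{proof}
For $\pi/2+1\leq|y|\leq\pi/2+3$ we have $|g(\zeta)|\leq\exp(-e^x\sin3)$, where $\sin3>0$. Hence, for $k=1,3$, the integral
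\[
 H_k(z)=\frac1{2\pi i}\int_{\partial\Sigma(k)}\frac{g(t)}{t-z}\dd t
\]
over the positively oriented boundary is holomorphic off $\partial\Sigma(k)$. Moreover, $|H_k(z)|\leq C/\dist(z,\partial\Sigma(k))$ for some $C\geq1$.

Apply Cauchy's formula to the domain $\Sigma(3)\setminus\overline{\Sigma(1)}$ cut off at $x=X$, and let $X\to\infty$. This gives $H_3-H_1=g$ in that domain. So
\[
 G_0=\begin{cases}
 g-H_3&\text{on }\Sigma(3),\\
 -H_1&\text{on }\C\setminus\overline{\Sigma(1)}
 \end{cases}
\]
is a well defined entire function. Points of $\Sigma(2)$ are at distance at least $1$ from $\partial\Sigma(3)$, and all other points are at distance at least $1$ from $\partial\Sigma(1)$. We may therefore take $G=G_0/C$ and $c=1/C$.
\end{proof}

\section{Proof of the theorem for compact sets}\label{sec:compact}

\begin{proof}[Proof of Theorem~\ref{thm:compact}]
Let $\theta_1,\theta_2,\dots$ be a finite or infinite sequence of distinct points of $E$ that is dense in $E$. Choose $R_n\geq n+5$ successively so that the half strips
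\[
 \Sigma_n=e^{i\theta_n}\bigl(R_n+\Sigma(2)\bigr)\subset\{|z|>n+3\}
\]
are pairwise disjoint. To see that this can be done, note that a narrow sector about the direction $\theta_n$ meets $\Sigma_1\cup\dots\cup\Sigma_{n-1}$ in a bounded set. For large $R_n$, the half strip $\Sigma_n$ lies in the sector and misses this set.

With $G$ and $c$ from Lemma~\ref{lem:PS}, define
\[
 f(z)=\sum_n2^{-n}G(e^{-i\theta_n}z-R_n).
\]
The $n$th term has modulus at most $2^{-n}$ outside $\Sigma_n$, and in particular on $D(0,n+3)$. So $f$ is entire, and $|f|\leq1$ outside $\bigcup_n\Sigma_n$. For $z=e^{i\theta_n}(R_n+\zeta)\in\Sigma_n$, disjointness gives
\begin{equation}\label{eq:local}
 f(z)=2^{-n}c\,g(\zeta)+h_n(\zeta),\qquad\text{where }|h_n|\leq1\text{ on }\Sigma(2).
\end{equation}

Suppose that $|f(z)|\geq4$. Then $z$ lies in some $\Sigma_n$, and
\[
 |g(\zeta)|\geq2^{-n}c\,|g(\zeta)|\geq|f(z)|-1\geq3.
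\]
By \eqref{eq:core}, $\zeta\in\Sigma(0)$. Hence $|e^\zeta|>1$, and Cauchy's estimate on $D(\zeta,2)\subset\Sigma(2)$ gives $|h_n'(\zeta)|\leq1$. As $g'=e^\zeta g$, differentiating \eqref{eq:local} yields
\[
 |f'(z)|\geq2^{-n}c\,|g(\zeta)|-1\geq|f(z)|-2\geq\tfrac12|f(z)|.
\]
Since $|f(z)|\to\infty$ forces $|z|\to\infty$, condition \eqref{eq:expand} holds. Thus $f\in\Bcal$ by Lemma~\ref{lem:lift}(i).

Letting $\zeta\to+\infty$ along the real axis in \eqref{eq:local}, we see that $f$ is unbounded on the ray $\arg z=\theta_n$. By Lemma~\ref{lem:lift}(ii), the closed set $\Lcal(f)$ contains every $\theta_n$, and so it contains $E$.

Conversely, $|f|\leq1$ on $D(0,4)$. The iterates of $f$ are therefore uniformly bounded on the open set $\{|f|<4\}$, and
\[
 \J(f)\subset\{|f|\geq4\}\subset\bigcup_n\Sigma_n.
\]
Every point of this union is within distance $4$ of a ray $\arg z=\theta$ with $\theta\in E$. Since $E$ is closed, $\Lcal(f)\subset E$.
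\end{proof}

\section{The inverse problem for finite orders}\label{sec:finite}

We turn to Theorem~\ref{thm:arcs}. If $\rho=1/2$, then $E=\T$, and we take $f(z)=\cos\sqrt z$. Here $M(r,f)=\cosh\sqrt r$ and $|zf'/f|^2=|z|\,|1-f^{-2}|/4$. Also, $f$ is unbounded on every ray except the positive axis. Lemma~\ref{lem:lift} gives $f\in\Bcal$ and $\Lcal(f)=\T$.

From now on let $\rho>1/2$. For each $j$ we use a sector of opening $\pi/\rho$ that swings slowly from one end of $I_j$ to the other. Cauchy integrals over deformed sectors are a standard device; see \cite[Proposition 7.1]{RRRS}. Comd\"uhr \cite{Comduhr} used a sinusoidal deformation for a different purpose.

\subsection{Swinging sector models}
Let $\theta_j\in\R$ represent the midpoint of $I_j$ (any point if $I_j=\T$), and put $\alpha_j=(b_j-\pi/\rho)/2\in[0,\pi]$. Then, modulo $2\pi$,
\begin{equation}\label{eq:arc}
 I_j=\{\theta_j+y/\rho+\alpha_js:\ |y|\leq\pi/2,\ |s|\leq1\}.
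\end{equation}
Fix $\delta\in(0,1/4]$ so small that $\pi+8\delta<2\pi\rho$, and that distinct arcs remain disjoint when extended by $5\delta/\rho$ at both ends. For $K\geq2$ and $\zeta\in\Sigma(4\delta)$, define
\[
 \psi_j(\zeta)=\frac{\zeta+K}\rho+i\theta_j+i\alpha_j\sin\log(\zeta+K),
 \qquad\Phi_j=\exp\psi_j,
\]
using the principal logarithm. Since $|\im\log(\zeta+K)|<\pi/2$ and $\cosh(\pi/2)<3$, the derivative of $\sin\log(\zeta+K)$ has modulus at most $3/(x+K)$. Hence, with absolute implied constants,
\begin{align}
 \psi_j'(\zeta)&=\frac1\rho+O\Bigl(\frac1K\Bigr),\label{eq:dpsi}\\
 \psi_j(\zeta)&=\frac{x+K}\rho+i\Bigl(\theta_j+\frac y\rho+\alpha_j\sin\log(x+K)\Bigr)
 +O\Bigl(\frac1{x+K}\Bigr).\label{eq:psi}
\end{align}

\begin{lemma}\label{lem:Phi}
For large $K$, the maps $\Phi_j$ are injective on $\Sigma(4\delta)$, have pairwise disjoint images, and satisfy $|\Phi_j|\geq4$, $|\Phi_j'|\geq4/\delta$ and $|\psi_j'|\leq2/\rho$.
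\end{lemma}

\begin{proof}
The three inequalities follow from \eqref{eq:dpsi}, \eqref{eq:psi} and $\Phi_j'=\Phi_j\psi_j'$. By \eqref{eq:arc} and \eqref{eq:psi}, $\arg\Phi_j$ stays within $4\delta/\rho+O(1/K)$ of $I_j$, so the images are disjoint.

Suppose that $\Phi_j(\zeta_1)=\Phi_j(\zeta_2)$ with $\zeta_1\neq\zeta_2$. Integrating \eqref{eq:dpsi} along the segment between these points gives
\[
 2\pi ik=(\zeta_1-\zeta_2)\bigl(1/\rho+O(1/K)\bigr)
\]
for an integer $k$, which is nonzero when $K$ is large. Thus $|\im(\zeta_1-\zeta_2)|\geq2\pi\rho\,(1-O(\rho/K))$. For large $K$ this exceeds the width $\pi+8\delta$ of $\Sigma(4\delta)$, a contradiction.
\end{proof}

Fix such a $K$, and allow constants to depend on it. By \eqref{eq:psi},
\begin{equation}\label{eq:modulus}
 |\Phi_j(\zeta)|^\rho\asymp e^x.
\end{equation}

\begin{lemma}\label{lem:swing}
For each $j$ there is an entire function $G_j$ such that $G_j\circ\Phi_j-g$ is bounded on $\Sigma(2\delta)$, and $G_j$ is bounded outside $\Phi_j(\Sigma(2\delta))$.
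\end{lemma}

\begin{proof}
Put $\tilde g=g\circ\Phi_j^{-1}$ and $\Omega_k=\Phi_j(\Sigma(k\delta))$ for $k=1,2,3$. By \eqref{eq:modulus}, $\partial\Omega_k=\Phi_j(\partial\Sigma(k\delta))$. We have $|\Phi_j'(\zeta)|=O(e^{x/\rho})$, while $|g(\zeta)|\leq\exp(-e^x\sin\delta)$ for $\pi/2+\delta\leq|y|\leq\pi/2+3\delta$. So, as in Lemma~\ref{lem:PS}, the Cauchy integrals $H_k$ of $\tilde g$ over $\partial\Omega_k$, for $k=1,3$, satisfy
\[
 |H_k(z)|\leq\frac C{\dist(z,\partial\Omega_k)},\qquad
 H_3-H_1=\tilde g\ \text{ on }\Omega_3\setminus\overline{\Omega_1}.
\]
Define the entire function $G_j$ as $\tilde g-H_3$ on $\Omega_3$ and as $-H_1$ outside $\overline{\Omega_1}$.

Let $k\in\{1,2\}$ and $\zeta\in\overline{\Sigma(k\delta)}$. Since $|\Phi_j'|\geq4/\delta$, Koebe's one-quarter theorem gives
\[
 D(\Phi_j(\zeta),1)\subset\Phi_j(D(\zeta,\delta))\subset\Omega_{k+1}.
\]
Hence $|H_3|\leq C$ on $\Omega_2$, and $|H_1|\leq C$ outside $\Omega_2$.
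\end{proof}

\subsection{Proof of Theorem~\ref{thm:arcs}}
Let $f=\varepsilon\sum_jG_j$. By Lemmas~\ref{lem:Phi} and~\ref{lem:swing}, we can choose $\varepsilon\in(0,1]$ so small that $|f|\leq1$ outside $\bigcup_j\Phi_j(\Sigma(2\delta))$ and
\begin{equation}\label{eq:local2}
 f\circ\Phi_j=\varepsilon g+h_j,\qquad\text{where }|h_j|\leq\delta\text{ on }\Sigma(2\delta).
\end{equation}

If $|f(z)|\geq4$, then $z=\Phi_j(\zeta)$ for some $j$ and some $\zeta\in\Sigma(2\delta)$ with $\varepsilon|g(\zeta)|\geq|f(z)|-1\geq3$. As before, $\zeta\in\Sigma(0)$ and $|h_j'(\zeta)|\leq1$. Moreover, $|e^\zeta|\geq\log|g(\zeta)|\geq\log(|f(z)|-1)>1$. Therefore
\[
 \frac2\rho\,|zf'(z)|\geq|(f\circ\Phi_j)'(\zeta)|
 \geq|e^\zeta|\bigl(|f(z)|-1\bigr)-1
 \geq\frac12|f(z)|\log\bigl(|f(z)|-1\bigr).
\]
So \eqref{eq:expand} holds, and $f\in\Bcal$.

Since $|f|\leq1$ on $D(0,4)$, we have $\J(f)\subset\{|f|\geq4\}\subset\bigcup_j\Phi_j(\Sigma(0))$. The error term in \eqref{eq:psi} tends to $0$ as $\Phi_j(\zeta)\to\infty$, so \eqref{eq:arc} gives $\Lcal(f)\subset E$.

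For the opposite inclusion, let $\theta=\theta_j+y_0/\rho+\alpha_js$ with $|y_0|<\pi/2$ and $|s|\leq1$. Choose $x_k\to\infty$ with $\sin\log(x_k+K)=s$. By \eqref{eq:psi},
\[
 \im\psi_j(x_k+iy)=\theta+(y-y_0)/\rho+o(1)
\]
uniformly for $|y|\leq\pi/2$. The intermediate value theorem gives $y_k\to y_0$ with $\im\psi_j(x_k+iy_k)=\theta$ for large $k$. Since $\cos y_0>0$, we have $g(x_k+iy_k)\to\infty$. So $f$ is unbounded on the ray $\arg z=\theta$, and $\theta\in\Lcal(f)$ by Lemma~\ref{lem:lift}(ii). Such directions are dense in $E$, whence $\Lcal(f)=E$.

Finally, \eqref{eq:modulus} and \eqref{eq:local2} give $\log M(r,f)=O(r^\rho)$. The curve $\Phi_1([0,\infty))$ meets every large circle about $0$, and
\[
 \log|f(\Phi_1(x))|=e^x+O(1)\asymp|\Phi_1(x)|^\rho\qquad(x\to\infty).
\]
Thus $\log M(r,f)\asymp r^\rho$.\qed

\section{The meromorphic case}\label{sec:mero}

The form of the series below comes from \cite{WangYao}, and the treatment of its singular values follows \cite[Section 7]{HWY}.

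\begin{proof}[Proof of Theorem~\ref{thm:mero}]
Let $(\theta_k)_{k\geq1}$ be a sequence whose set of subsequential limits is $E$. Put $r_k=4^k$, $a_k=r_ke^{i\theta_k}$ and $D_k=D(a_k,1)$. Let $m_k=\lceil r_k^\rho\rceil$ if $\rho<\infty$, and $m_k=r_k^k$ if $\rho=\infty$. Define
\[
 f=\sum_{k\geq1}u_k,\qquad u_k(z)=2^{-k}(z-a_k)^{-m_k}.
\]
Outside $D_k$ we have $|u_k|\leq2^{-k}$. So $f$ is meromorphic with poles exactly at the points $a_k$, and $|f|\leq1$ outside $\bigcup_kD_k$. Also $|f-u_k|\leq1$ on $D(a_k,2)$, so $|f'-u_k'|\leq1$ on $D_k$.

If $2<|f(z)|<\infty$, then $z$ lies in some $D_k$ and $|u_k(z)|>1$. Hence $|u_k'(z)|=m_k|u_k(z)|/|z-a_k|>1$, and $f'(z)\neq0$. A curve tending to infinity cannot eventually stay in the union of the disjoint disks $D_k$, so all asymptotic values have modulus at most $1$. Thus $f\in\Bmer$.

Since $|f|\leq1$ on $D(0,2)$, the set $\{|f|<2\}$ lies in $\F(f)$. So $\J(f)$ is contained in $\bigcup_kD_k$. It also contains every pole $a_k$, and therefore $\Lcal(f)=E$.

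On the circle $|z|=2r_k$ we have $|f|\leq1$, so only the poles contribute to $T(2r_k,f)$:
\[
 m_k\log2\leq T(2r_k,f)=\sum_{j\leq k}m_j\log\frac{2r_k}{r_j}\leq k\,m_k\log(2r_k).
\]
It follows that $\log T(2r_k,f)/\log r_k\to\rho$. As $T(r,f)$ is nondecreasing and $\log r_{k+1}/\log r_k\to1$, we conclude that $\lambda(f)=\rho(f)=\rho$.
\end{proof}

\end{document}
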